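\documentclass[a4paper]{article}
\usepackage{microtype,amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\opt}[1]{S^{\star}_{#1}}
\newcommand{\vopt}[1]{f^{\star}_{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}

\begin{document}

\title{Randomized Bounds for Incremental Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An incremental solution to a maximization problem is an order of the elements in which every prefix is nearly as valuable as the best set of its size.
We study how much is gained by choosing this order at random.
For the class of monotone and accountable objectives of Bernstein, Disser, and Gro\ss, we give a $1.61$-competitive randomized algorithm.
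The previous bound was $1.772$, and no algorithm can be better than $1.447$-competitive.

In the second part of the paper, we consider weighted independence systems and also require the solution to remain feasible.
For $\mu$-extendible systems, the best deterministic ratio is known to be $\sqrt\mu$.
We show that randomization gives an exponential improvement, and we determine the best randomized ratio up to lower-order terms: it is $(\frac14+o(1))\ln\mu$.
For $2$-extendible systems, which include matchings and matroid intersection, the same algorithm achieves ratio $5/4$.
This improves the bound of $\ln4\approx1.386$ that Matuschke, Skutella, and Soto proved for a strict subclass, and compares to their lower bound of $4-2\sqrt2\approx1.172$.
\end{abstract}

\section{Introduction}

When a solution is built over many years, it has to be useful long before it is finished.
Bernstein, Disser, and Gro\ss~\cite{BDG} model this as follows.
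We are given a set $U$ of $n$ elements and a monotone objective $f\colon2^U\to\mathbb R_{\ge0}$.
Let $\opt k$ be a best set of cardinality $k$, and let $\vopt k:=f(\opt k)$.
An \emph{incremental solution} $\vec S$ is an order of $U$, and $\vec S_k$ is the set of its first $k$ elements.
We allow $\vec S$ to be random, and we call it \emph{$\rho$-competitive} if
\[
 \rho\cdot\E[f(\vec S_k)]\ge\vopt k\qquad\text{for all }k\in\{1,\dots,n\}.
\]

By the minimax theorem, the randomized ratio also answers a deterministic question.
Suppose that the cardinality at which construction stops has a known distribution.
The randomized ratio is the largest factor, over all such distributions, by which the expected value of the best order falls behind that of a planner who knows the cardinality in advance.

Some assumption on $f$ is needed for this factor to be bounded.
We use the one introduced in~\cite{BDG}.

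\begin{definition}
A function $f$ is \emph{accountable} if every nonempty $S\subseteq U$ has an element $s$ with $f(S\setminus\{s\})\ge(1-1/|S|)f(S)$.
\end{definition}

The incremental problems of~\cite{BDG} have monotone, accountable, and sub-additive objectives.
We will not need sub-additivity.

Many accountable objectives come from an independence system $\I\subseteq2^U$ with weights $w\colon U\to\mathbb R_{\ge0}$, by setting $f(S):=\max\{w(I): I\subseteq S,\ I\in\I\}$.
For these, one can ask for more, namely that no element is ever abandoned.
Let $w_k(I)$ be the total weight of the $\min\{k,|I|\}$ heaviest elements of $I$.
A random independent set $I$ is \emph{$\rho$-robust} if $\rho\cdot\E[w_k(I)]\ge\vopt k$ for all $k$.\footnote{The literature on robustness usually reports the reciprocal $1/\rho$.}
Listing such a set by decreasing weight, followed by the remaining elements, gives a $\rho$-competitive incremental solution.
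The attainable robustness depends on the following parameter~\cite{Mestre,KM}.

\begin{definition}
An independence system $\I$ is \emph{$\mu$-extendible} if, for all $I,J\in\I$ and $e\in I\setminus J$, there is a set $Z\subseteq J\setminus I$ with $|Z|\le\mu$ and $(J\setminus Z)\cup\{e\}\in\I$.
\end{definition}

Every finite independence system is $\mu$-extendible for some $\mu$.
The following are standard examples.
\begin{itemize}
\item \underline{\textsc{Weighted ($b$-)Matching}}: The matchings and the $b$-matchings of a graph are $2$-extendible.
\item \underline{\textsc{Matroid Intersection}}: The common independent sets of $\mu$ matroids are $\mu$-extendible.
\item \underline{\textsc{Set Packing}}: The packings of sets of size at most $\mu$ are $\mu$-extendible.
\item \underline{\textsc{Weighted Independent Set}}: The stable sets of a graph without an induced $K_{1,\mu+1}$ are $\mu$-extendible.
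\end{itemize}

\subparagraph*{Our Results.}
Our first result applies to every problem in the framework of~\cite{BDG}.

\begin{theorem}\label{thm:general}
Every monotone and accountable objective admits a $1.61$-competitive randomized incremental solution.
\end{theorem}

The previous bound of $1.772$~\cite{DKSW} is obtained by adding optimum solutions whose sizes form a randomly shifted geometric sequence.
We let each size move towards a nearby cardinality whose optimum is particularly valuable.
The worst instance for this rule is then bounded by a quadratic variational problem.

Our second result determines the randomized robustness of extendible systems asymptotically, including the leading constant.

\begin{theorem}\label{thm:extendible}
Every weighted $\mu$-extendible system with $\mu\ge2$ has a $\rho$-robust random independent set with
\[
 \rho\le\tfrac14\ln\mu+\tfrac14\ln\ln\mu+O(1).
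\]
For every $\mu$, there is a weighted $\mu$-extendible system that requires
\[
 \rho\ge\sum_{j=1}^{\mu}\bigl(\sqrt j-\sqrt{j-1}\bigr)^2>\tfrac14\ln\mu .
\]
\end{theorem}

For the most studied case $\mu=2$, we give a finer analysis.

\begin{theorem}\label{thm:matching}
Every weighted $2$-extendible system has a $\frac54$-robust random independent set.
In particular, \textsc{Weighted ($b$-)Matching} and the intersection of two matroids admit $\frac54$-competitive randomized incremental solutions.
\end{theorem}

Both robust solutions are assembled from pieces of the optimum solutions for the individual cardinalities.
No other optimization over the system is needed.

\begin{corollary}\label{cor:poly}
Given a polynomial time $\alpha$-approximation algorithm for the cardinality constrained problem, the upper bounds of Theorems~\ref{thm:general}, \ref{thm:extendible}, and~\ref{thm:matching} can be attained in polynomial time, up to a factor of $\alpha$.
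For the latter two, we assume an independence oracle and that $\mu$ is constant.
\end{corollary}

We emphasize that Theorems~\ref{thm:general} and~\ref{thm:matching} do not determine the exact ratios.
They leave the intervals $[1.447,1.61]$ and $[4-2\sqrt2,\frac54]$, respectively.

\subparagraph*{Related Work}
Bernstein et al.~\cite{BDG} gave a deterministic $2.618$-competitive algorithm and a lower bound of $2.18$.
Disser, Klimm, Schewior, and Weckbecker~\cite{DKSW} raised this lower bound to $2.246$.
They also proved the randomized upper and lower bounds of $1.772$ and $1.447$.
We borrow their use of a random shift, which goes back to Kao, Reif, and Tate~\cite{KRT}.
Disser and Weckbecker~\cite{DW} extended the deterministic theory to sub-additive objectives, and Bienkowski et al.~\cite{BBBCDL} improved on the greedy algorithm for submodular ones.

Robustness was introduced by Hassin and Rubinstein~\cite{HR}, who showed that the best deterministic ratio for matchings is $\sqrt2$.
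Fujita et al.~\cite{FKM} extended this to matroid intersection, and Kakimura and Makino~\cite{KM} proved the tight bound $\sqrt\mu$ for $\mu$-extendible systems.
Matuschke, Skutella, and Soto~\cite{MSS} obtained the randomized ratio $\ln4$ for bit-concave systems, a strict subclass of the $2$-extendible ones.
They also gave the lower bound $4-2\sqrt2$ and observed the minimax relation to priority objectives that we use in Section~\ref{sec:extendible}.
Kobayashi and Takazawa~\cite{KT} obtained the randomized ratio $O(\log\mu)$ for knapsack systems and a lower bound of $\Omega(\log\mu/\log\log\mu)$.
Their upper bound for general systems depends on the sizes of the independent sets and is not bounded in terms of $\mu$.

Two ideas in Section~\ref{sec:extendible} have counterparts in work on the minimum latency problem.
Goemans and Kleinberg~\cite{GK} select solutions of different cardinalities by a path computation, and Archer, Levin, and Williamson~\cite{ALW} restrict attention to the extreme points of an envelope.

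\section{A randomized algorithm for incremental problems}\label{sec:general}

In this section, we prove Theorem~\ref{thm:general}.
Accountability enters only through the following fact, which is obtained by removing one element at a time.

\begin{lemma}[\cite{BDG}]\label{lem:order}
Every set $S$ has a \emph{greedy order}, in which the first $j$ elements have value at least $jf(S)/|S|$ for all $j\le|S|$.
\end{lemma}

In particular, we may assume $\vopt1>0$, since otherwise $f$ vanishes.
Let $D:=2/3$ and define
\[
 \psi(z):=\begin{cases}
 -D/2,&z\le-D,\\
 z+z^2/(2D),&-D\le z\le0,\\
 z,&z\ge0.
 \end{cases}
\]
This function is convex and continuously differentiable, with $0\le\psi'\le1$.
For $x\in\mathbb R$, let $\kappa(x)$ be the smallest $k\in\{1,\dots,n\}$ that maximizes the \emph{score}
\[
 \ln\vopt k-\psi(\ln k-x).
\]
For $k<k'$, the score of $k'$ minus the score of $k$ is nondecreasing in $x$, by convexity of $\psi$.
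Hence $\kappa$ is nondecreasing.

Our algorithm draws $\xi\in[0,\ln10)$ and $\zeta\in(0,1)$ independently and uniformly.
It has one phase for every $x\in\xi+\mathbb Z\ln10$.
Phase $x$ consists of the steps $j\in\{1,\dots,n\}$ with
\[
 j-\zeta\in\bigl(e^x/9,\ 10e^x/9\bigr].
\]
These intervals partition $(0,\infty)$, so every step belongs to exactly one phase.
In phase $x$, the algorithm adds the elements of $\opt{\kappa(x)}$ in greedy order.
If the next element is already present, or if the set is exhausted, it adds an arbitrary new element instead.

Fix a cardinality $t$ and a phase $x$ with $e^x<9t$.
The interval of this phase meets $(0,t]$ in an interval of length $\ell=\min\{e^x,t-e^x/9\}$.
The number of steps $j\le t$ in the phase is therefore $\lfloor\ell\rfloor$ or $\lceil\ell\rceil$, and its mean over $\zeta$ is $\ell$.
The function $N\mapsto\min\{1,N/\kappa(x)\}$ is linear between consecutive integers, so Lemma~\ref{lem:order} gives
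\[
 \E_\zeta[f(\vec S_t)]\ge\vopt{\kappa(x)}\min\{1,\ell/\kappa(x)\}.
\]

We now measure sizes relative to $t$.
Put $k(x):=\kappa(x+\ln t)$ and $\tau(x):=1-e^x/9$, and let
\[
 R(x):=\frac{\vopt{k(x)}}{\vopt t}\min\Bigl\{1,\ \frac{\min\{e^x,\tau(x)\}}{k(x)/t}\Bigr\}.
\]
Let $a:=\ln0.35$ and $b:=\ln3.5$.
Exactly one phase lies in $\ln t+[a,b)$, and it is uniformly distributed there.
Thus
\begin{equation}\label{eq:average}
 \frac{\E[f(\vec S_t)]}{\vopt t}\ge\frac1{\ln10}\int_a^bR(x)\,dx.
\end{equation}

The next lemma bounds $R$ in terms of a single nonnegative function $u$, the amount by which the best score exceeds the score of $t$.
We use the notation
\[
 p(x):=\min\{e^x,\ \tau(x),\ \tau(x)e^{D-x}\},\qquad
 \eta_1(x):=D-\max\{x,0\},\qquad
 \eta_2(x):=\min\{x,D\}.
\]

\begin{lemma}\label{lem:pointwise}
There are a Lipschitz function $u\ge0$ and a point $x_0\in[0,D]$ such that, almost everywhere,
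\begin{align*}
 R&\ge p\cdot\bigl(1+u+\eta_1u'+\tfrac D2u'^2\bigr)&&\text{on }[a,x_0],\\
 R&\ge p\cdot\bigl(1+u-\eta_2u'+\tfrac D2u'^2\bigr)&&\text{on }[x_0,b].
\end{align*}
\end{lemma}

\begin{proof}
Let
\[
 u(x):=\max_k\bigl(\ln(\vopt k/\vopt t)-\psi(\ln(k/t)-x)\bigr)+\psi(-x).
\]
This function is Lipschitz, and the choice $k=t$ shows that $u\ge0$.
Write $z:=\ln(k(x)/t)-x$, and let $\bar z$ and $z_0$ be the points of $[-D,0]$ closest to $z$ and to $-x$, respectively.
Wherever $u$ is differentiable, its derivative is that of the maximizing term, so
\[
 u'=\psi'(z)-\psi'(-x)=(\bar z-z_0)/D.
\]

Define $V:=\exp(u-\psi(-x)+\psi(\bar z))$ and $s:=e^{x+\bar z}$.
We have $\psi(z)\ge\psi(\bar z)$ and $\psi(z)-z\ge\psi(\bar z)-\bar z$.
These two inequalities say that
\[
 \frac{\vopt{k(x)}}{\vopt t}\ge V
 \qquad\text{and}\qquad
 \frac{\vopt{k(x)}/\vopt t}{k(x)/t}\ge\frac Vs.
\]
Since $s\le e^x$, we get $R\ge V\min\{1,\tau/s\}$.
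Since $\psi$ is quadratic on $[-D,0]$, we also have
\begin{equation}\label{eq:logV}
 \ln V=\psi(z_0)-\psi(-x)+u+(D+z_0)u'+\tfrac D2u'^2.
\end{equation}

The number $s$ is the median of $e^{x-D}$, $k(x)/t$, and $e^x$, so it is nondecreasing in $x$.
Moreover, $s\le1$ for $x\le0$ and $s\ge1$ for $x\ge D$.
Choose $x_0\in[0,D]$ with $s\le1$ for $x<x_0$ and $s\ge1$ for $x>x_0$.

\textbf{\boldmath Case 1: $x<x_0$.}
Here $s\le e^{\min\{x,0\}}$, $\psi(z_0)-\psi(-x)=\min\{x,0\}$, and $D+z_0=\eta_1$.
By~\eqref{eq:logV},
\[
 R\ge\min\{e^x,\tau\}\exp\bigl(u+\eta_1u'+\tfrac D2u'^2\bigr).
\]

\textbf{\boldmath Case 2: $x>x_0$.}
Here $R\ge\tau V/s$, $\psi(z_0)=\psi(-x)$, and $z_0=-\eta_2$.
Also, $\ln s=\max\{x-D,0\}+Du'$.
By~\eqref{eq:logV},
\[
 R\ge\tau\min\{1,e^{D-x}\}\exp\bigl(u-\eta_2u'+\tfrac D2u'^2\bigr).
\]

In both cases, the factor in front of the exponential equals $p$, and $e^y\ge1+y$ completes the proof.
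\end{proof}

We now eliminate the dependence on the instance.
Write $y_+:=\max\{y,0\}$, and define
\[
 g_1(x):=\eta_1(x)p(x)-\int_a^xp\quad\text{on }[a,D],
 \qquad
 g_2(x):=\eta_2(x)p(x)-\int_x^bp\quad\text{on }[0,b].
\]
Note that $p=e^x$ on $[a,\ln0.9]$, that $p=\tau>0.78$ on $[\ln0.9,D]$, and that $p=\tau e^{D-x}$ on $[D,b]$.

\begin{lemma}\label{lem:variational}
We have
\[
 \int_a^bR\ \ge\ \int_a^bp-\frac1{2D}\int_a^D\frac{(g_1)_+^2}p-\frac1{2D}\int_0^b\frac{(g_2)_+^2}p .
\]
\end{lemma}

\begin{proof}
On $[a,x_0]$, let $m:=\eta_1p-(g_1)_+=\min\{\eta_1p,\int_a^xp\}$.
Then $m\ge0$ and $m(a)=0$.
The function $\eta_1p$ has derivative $Dp$ up to $\ln0.9$ and decreases afterwards, so $m'\le p$ almost everywhere.
Integration by parts gives
\[
 \int_a^{x_0}(pu+mu')=m(x_0)u(x_0)+\int_a^{x_0}(p-m')u\ge0.
\]
Using Lemma~\ref{lem:pointwise} and minimizing over $u'$ pointwise, we obtain
\[
 \int_a^{x_0}(R-p)\ge\int_a^{x_0}\Bigl((g_1)_+u'+\tfrac D2pu'^2\Bigr)\ge-\frac1{2D}\int_a^{x_0}\frac{(g_1)_+^2}p.
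\]

On $[x_0,b]$, let $m:=\eta_2p-(g_2)_+=\min\{\eta_2p,\int_x^bp\}$.
Then $m\ge0$ and $m(b)=0$.
On $[0,D]$, the function $\eta_2p=x\tau$ is increasing.
On $[D,b]$, the minimum is attained by the integral, because $p$ is decreasing and $b-D<D$.
Hence $m'\ge-p$ almost everywhere, and
\[
 \int_{x_0}^b(pu-mu')=m(x_0)u(x_0)+\int_{x_0}^b(p+m')u\ge0.
\]
As before, this gives $\int_{x_0}^b(R-p)\ge-\frac1{2D}\int_{x_0}^b(g_2)_+^2/p$.
The claim follows since $x_0\in[0,D]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We evaluate the bound of Lemma~\ref{lem:variational}, where $1/(2D)=3/4$.
First,
\[
 \int_a^bp=0.55+\Bigl(D-\ln0.9-\frac{e^D-0.9}9\Bigr)+\Bigl(1-\frac{e^D}{3.5}-\frac{e^D(b-D)}9\Bigr)>1.5222.
\]

On $[a,\ln0.9]$, we have $g_1=0.35-e^x/3$.
This interval contributes a loss of
\[
 \frac34\int_{0.35}^{0.9}\frac{(0.35-y/3)^2}{y^2}\,dy<0.0410.
\]
On $[\ln0.9,D]$, the function $g_1$ starts at $0.05$ and has derivative at most $-0.78$.
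The loss is at most $\frac3{4\cdot0.78}\cdot\frac{0.05^3}{3\cdot0.78}<0.0001$.

On $[D,b]$, we have $g_2'=e^{D-x}(\tau-D)$, so $g_2\le g_2(\ln3)<0.23$.
The loss is at most
\[
 \frac34\cdot0.23^2\int_D^b\frac1p=\frac34\cdot0.23^2\cdot\frac9{e^D}\ln\frac{\tau(D)}{\tau(b)}<0.0456.
\]
On $[0,D]$, we have $g_2'=2\tau-xe^x/9>1.4$ and $g_2(D)<0.21$.
The loss is at most $\frac3{4\cdot0.78}\cdot\frac{0.21^3}{3\cdot1.4}<0.0022$.

Altogether, $\int_a^bR>1.4333$.
By~\eqref{eq:average}, the competitive ratio is at most $\ln10/1.4333<1.607$.
\end{proof}

The proof never uses that the sets $\opt k$ are optimal.
It compares the algorithm with any given family of sets, one for each cardinality.
Using $\alpha$-approximate solutions gives the first part of Corollary~\ref{cor:poly}.
The gap between $1.607$ and $1.61$ absorbs the errors from sampling and computing with finite precision.

\section{Robust solutions for extendible systems}\label{sec:extendible}

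In this section, we prove Theorems~\ref{thm:extendible} and~\ref{thm:matching}.
Fix a weighted $\mu$-extendible system with $\mu\ge2$.
Let $O_k$ be a heaviest independent set of size at most $k$.
Let $b^k_1\ge b^k_2\ge\dots$ be the weights of its elements, followed by zeros, so that $\vopt k=\sum_{i\le k}b^k_i$.

Our algorithm fills the positions of the solution in consecutive blocks, and each block draws on one of the sets $O_k$.
A \emph{schedule of length $N$} consists of integers $0=n_0<n_1<\dots<n_r=N\le n$ and labels $k_1,\dots,k_r\in\{1,\dots,n\}$.
Its \emph{profile} $(a_1,\dots,a_N)$ is given by
\[
 a_j:=b^{k_i}_{j+(\mu-1)n_{i-1}}\qquad\text{for }n_{i-1}<j\le n_i.
\]

\begin{lemma}\label{lem:schedule}
For every schedule of length $N$, there is a set $I\in\I$ with $w_k(I)\ge a_1+\dots+a_k$ for all $k\le N$.
\end{lemma}

\begin{proof}
We assign distinct elements to positions, such that position $j$ receives weight at least $a_j$ or stays empty with $a_j=0$.
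Suppose the first $h:=n_{i-1}$ positions hold the independent set $I$, so that $|I|\le h$.
Insert the elements of $I\setminus O_{k_i}$ into $O_{k_i}$ one by one.
By extendibility, each insertion discards at most $\mu$ elements, none of them in $I$.
The result is an independent set $I\cup B$ with $B\subseteq O_{k_i}\setminus I$ and $|O_{k_i}\setminus B|\le\mu h$.

The $j$-th heaviest element of $B$ thus has weight at least $b^{k_i}_{\mu h+j}$, and this number is zero if $j>|B|$.
For $j\le\min\{|B|,n_i-h\}$, we assign this element to position $h+j$.
\end{proof}

Schedules of length $n$ correspond to the paths from $0$ to $n$ in an acyclic graph that has an arc for every pair $h<h'$ and every label $k$.
Distributions over schedules correspond to unit flows, and the expected profile is linear in the flow.
Our algorithm solves the linear program
\begin{equation}\label{eq:lp}
 \max\bigl\{\theta:\ \E[a_1+\dots+a_k]\ge\theta\vopt k\ \text{ for all }k\bigr\}
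\end{equation}
over unit flows, samples a path, and applies Lemma~\ref{lem:schedule}.
The resulting set is $(1/\theta)$-robust.

By the minimax theorem, the optimum of~\eqref{eq:lp} is at least $1/\rho$ if the following holds.
For all $p_1,\dots,p_n\ge0$, with \emph{priorities} $c_j:=\sum_{k\ge j}p_k$, some schedule of length $n$ satisfies
\begin{equation}\label{eq:goal}
 \rho\sum_{j=1}^nc_ja_j\ge\sum_{k=1}^np_k\vopt k .
\end{equation}
By continuity, we may assume that all $p_k$ are positive.
We set $c_j:=0$ for $j>n$ and $C(m):=c_1+\dots+c_m$.
Note that $C$ is concave.

Let $F(h)$ be the maximum of $\sum_{j\le h}c_ja_j$ over all schedules of length $h$, with $F(0)=0$.
This function is nondecreasing.
Consider the least concave majorant of the points $(C(h),F(h))$ for $0\le h\le n$, and let $\sigma_j$ be its slope between $C(j-1)$ and $C(j)$.
With $\sigma_{n+1}:=0$, we have
\[
 \sigma_1\ge\dots\ge\sigma_n\ge\sigma_{n+1}
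 \qquad\text{and}\qquad
 F(h)\le\sum_{j\le h}c_j\sigma_j\quad\text{for all }h\le n.
\]
Let $H$ be the set of those $h$ for which equality holds.
It contains $0$, $n$, and every $h$ with $\sigma_h>\sigma_{h+1}$.

\begin{lemma}\label{lem:arc}
For all $k\le n$ and all $h\in H$ with $\mu h<k$, we have
\[
 \sum_{i=\mu h+1}^kc_{i-(\mu-1)h}\,b^k_i\ \le\sum_{j=h+1}^{k-(\mu-1)h}c_j\sigma_j .
\]
\end{lemma}

\begin{proof}
Extend a best schedule of length $h$ by one block with label $k$ that ends at position $k-(\mu-1)h$.
This shows that the left-hand side is at most $F(k-(\mu-1)h)-F(h)$.
Now use $h\in H$.
\end{proof}

We will combine these inequalities into an upper bound on $\vopt k$.
In the inequality for $h$, the coefficients of $b^k_1,\dots,b^k_m$ add up to
\[
 q_h(m):=\begin{cases}C(m-(\mu-1)h)-C(h),&m\ge\mu h,\\0,&m<\mu h.\end{cases}
\]
Fix an integer $\lambda\ge\mu$, to be chosen later, and a cardinality $k$.
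Let $0=h_0<\dots<h_r$ be the elements $h\in H$ with $\lambda h<k$.
Put $m_l:=\lambda h_{l+1}$ for $l<r$ and $m_r:=k$.
We define multipliers $\pi_0,\dots,\pi_r$, which depend on $k$, recursively by
\begin{equation}\label{eq:multipliers}
 Q_l(m_l)=m_l,\qquad\text{where}\quad Q_l(m):=\sum_{j=0}^l\pi_jq_{h_j}(m).
\end{equation}
This is possible because $q_{h_l}(m_l)\ge c_{h_l+1}>0$.

\begin{lemma}\label{lem:multipliers}
The multipliers are nonnegative, and $Q_r(m)\ge m$ for all $m\le k$.
\end{lemma}

\begin{proof}
We show by induction on $l$ that $\pi_l\ge0$, that $Q_l(m)\ge m$ for $m\le m_l$, and that $Q_l(m)\le m$ for $m\ge m_l$.
The last two statements hold for $l=-1$ if we put $Q_{-1}:=0$ and $m_{-1}:=0$.

For $l\ge0$, we have $Q_{l-1}(m_l)\le m_l$, which gives $\pi_l\ge0$.
Hence $Q_l(m)\ge Q_{l-1}(m)\ge m$ for $m\le m_{l-1}$.
For $m\ge m_{l-1}=\lambda h_l$, the function $Q_l(m)-m$ is concave.
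It is nonnegative at $m_{l-1}$ and zero at $m_l>m_{l-1}$.
It is therefore nonnegative between these points and nonpositive afterwards.
\end{proof}

For $N\in H\setminus\{0\}$, define the \emph{load} that cardinality $k$ places on the first $N$ positions by
\[
 L_k(N):=\sum_{l:\,h_l<N}\pi_l\Bigl(C\bigl(\min\{N,k-(\mu-1)h_l\}\bigr)-C(h_l)\Bigr).
\]
The next lemma removes the weights from the problem.

\begin{lemma}\label{lem:load}
If $\sum_kp_kL_k(N)\le\rho\,C(N)$ for all $N\in H\setminus\{0\}$, then some schedule satisfies~\eqref{eq:goal}.
\end{lemma}

\begin{proof}
Add the inequalities of Lemma~\ref{lem:arc} for $h_0,\dots,h_r$ with multipliers $\pi_0,\dots,\pi_r$, and sum by parts on both sides.
Since $b^k_{k+1}=0$, Lemma~\ref{lem:multipliers} gives
\[
 \vopt k=\sum_{m=1}^k(b^k_m-b^k_{m+1})\,m
 \le\sum_{m=1}^k(b^k_m-b^k_{m+1})\,Q_r(m)
 \le\sum_{N\in H\setminus\{0\}}(\sigma_N-\sigma_{N+1})L_k(N).
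\]
Consequently,
\[
 \sum_kp_k\vopt k\le\rho\sum_{N=1}^n(\sigma_N-\sigma_{N+1})C(N)=\rho\sum_{j=1}^nc_j\sigma_j=\rho F(n).\qedhere
\]
\end{proof}

It remains to bound the loads.
Fix $N\in H\setminus\{0\}$, and write $k':=\min\{k,\lambda N\}$.
We claim that
\begin{equation}\label{eq:mass}
 \sum_{l:\,h_l<N}\pi_lq_{h_l}(k')=k'.
\end{equation}
If $k\le\lambda N$, then all $h_l$ are smaller than $N$, and this is~\eqref{eq:multipliers} for the index $r$.
Otherwise, $N=h_{l+1}$ for some $l$, and this is~\eqref{eq:multipliers} for the index $l$.
In particular, $L_k(N)=k$ for $k\le N$.
Observe also that $\min\{N,k-(\mu-1)h_l\}$ does not change when we replace $k$ by $k'$, as long as $h_l<N$.

We now show the first part of Theorem~\ref{thm:extendible}.

\begin{theorem}\label{thm:log}
For every integer $\lambda\ge\mu$, the algorithm is $\gamma\,(1+\frac14\ln\lambda)$-robust, where $\gamma:=\lambda/(\lambda-\mu+1)$.
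\end{theorem}

\begin{proof}
Let $k>N$ and $h=h_l<N$, and put $d:=k'-(\mu-1)h$.
Since $\lambda h<k'$, we have $d\ge k'/\gamma$, and concavity gives $C(d)\ge C(k')/\gamma$.
Whether $d\ge N$ or $d<N$, we have
\[
 \frac{C(\min\{N,d\})-C(h)}{C(d)-C(h)}\le\frac{C(N)}{C(d)}\le\gamma\,\frac{C(N)}{C(k')}.
\]
With~\eqref{eq:mass}, this yields $L_k(N)\le\gamma\,C(N)G(k')$, where $G(m):=m/C(m)$.
Summing by parts,
\[
 \sum_{k>N}p_kG(k')=c_{N+1}G(N)+\sum_{j=N+1}^{\lambda N}c_j\bigl(G(j)-G(j-1)\bigr).
\]
For $z:=C(j)/C(j-1)$, the $j$-th term of the last sum equals
\[
 2j-1-(j-1)z-\frac jz\ \le\ \bigl(\sqrt j-\sqrt{j-1}\bigr)^2=\Bigl(\int_{j-1}^j\frac{dy}{2\sqrt y}\Bigr)^2\le\frac14\ln\frac j{j-1}.
\]
Here we used the inequality of arithmetic and geometric means and the Cauchy--Schwarz inequality.
Since $\sum_{k\le N}p_kk+Nc_{N+1}=C(N)$ and $\gamma\ge1$, we conclude that
\[
 \sum_kp_kL_k(N)\le\gamma\,C(N)\bigl(1+\tfrac14\ln\lambda\bigr).
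\]
Lemma~\ref{lem:load} completes the proof.
\end{proof}

For $\lambda:=\mu(\lceil\ln\mu\rceil+1)$, we have $\gamma\le1+1/\ln\mu$.
The bound then becomes $\frac14\ln\mu+\frac14\ln\ln\mu+O(1)$, as claimed in Theorem~\ref{thm:extendible}.

\subsection{Matchings and other 2-extendible systems}

For the rest of the analysis, let $\mu=\lambda=2$.
For $i\le n$, let $h<h'$ be the consecutive elements of $H$ with $h<i\le h'$, and let $\bar c_i$ be the average of $c_{h+1},\dots,c_{h'}$.
Since $N\in H$, we have $\sum_{i\le N}\bar c_i=C(N)$.

\begin{lemma}\label{lem:two}
For $k>N$ and $y:=k'-N$, we have
\[
 L_k(N)\le N+\sum_{i=1}^{y}\Bigl(1-\frac{c_{N+i}}{\bar c_i}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\Pi(i):=\sum_{l:\,h_l<i}\pi_l$, and note that $y\le N$.
By~\eqref{eq:mass} and because the priorities are nonincreasing,
\[
 k'-L_k(N)=\sum_{l:\,h_l<y}\pi_l\sum_{i=1}^{y-h_l}c_{N+i}
 \ \ge\sum_{l:\,h_l<y}\pi_l\sum_{i=h_l+1}^{y}c_{N+i}
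 =\sum_{i=1}^y\Pi(i)\,c_{N+i}.
\]
It thus suffices to show that $\Pi(i)\ge1/\bar c_i$ for $i\le y$.

Let $h<i\le h'$ with $h,h'$ consecutive in $H$.
Since $2h<2y\le k'\le k$, we have $h=h_l$ for some $l$, and $\Pi(i)=\pi_0+\dots+\pi_l$.
Because $q_h(2h)=0$, equation~\eqref{eq:multipliers} gives $Q_l(2h)=2h$ as well as $Q_l(m_l)=m_l$.
By concavity of $C$,
\[
 m_l-2h=\sum_{j=0}^l\pi_j\bigl(C(m_l-h_j)-C(2h-h_j)\bigr)\le\Pi(i)\bigl(C(m_l-h)-C(h)\bigr).
\]
Hence $1/\Pi(i)$ is at most the average of $c_{h+1},\dots,c_{m_l-h}$.
This average is at most $\bar c_i$, provided that $m_l-h\ge h'$.
If $l<r$, this holds because $m_l=2h'$.
If $l=r$, then $m_l-h>k'-y=N\ge h'$, where the last inequality uses $N\in H$ and $h<N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matching}]
For $i\le N$, the $i$-th summand in Lemma~\ref{lem:two} occurs exactly for the cardinalities $k\ge N+i$.
Their weights $p_k$ add up to $c_{N+i}$.
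Since $\sum_kp_k\min\{k,N\}=C(N)$, we get
\[
 \sum_kp_kL_k(N)\le C(N)+\sum_{i=1}^Nc_{N+i}\Bigl(1-\frac{c_{N+i}}{\bar c_i}\Bigr)
 \le C(N)+\sum_{i=1}^N\frac{\bar c_i}4=\frac54\,C(N).
\]
Lemma~\ref{lem:load} completes the proof.
\end{proof}

As in Section~\ref{sec:general}, we never used that the sets $O_k$ are optimal.
The program~\eqref{eq:lp} has $O(n^3)$ variables, and for constant $\mu$ the exchanges in Lemma~\ref{lem:schedule} can be found by enumeration.
This proves the rest of Corollary~\ref{cor:poly}.
For given priorities, a best schedule is a longest path in an acyclic graph.
By~\eqref{eq:goal}, it yields a deterministic $\frac54$-approximation for the maximum priority matching problem, for which the ratio in~\cite{MSS} is $\ln4$.

\subsection{Lower bound}

We now show the second part of Theorem~\ref{thm:extendible}.
We use an instance of the \textsc{Region Choosing} problem of~\cite{BDG}, viewed as an independence system.
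It consists of disjoint regions $R_1,\dots,R_\mu$, where $R_i$ has $i$ elements of weight $1/\sqrt i$.
A set is independent if it is contained in a single region.
No independent set has more than $\mu$ elements, so the system is $\mu$-extendible.

\begin{theorem}
Every $\rho$-robust random independent set of this instance has
\[
 \rho\ge\sum_{j=1}^\mu\bigl(\sqrt j-\sqrt{j-1}\bigr)^2>\tfrac14\ln\mu .
\]
\end{theorem}

\begin{proof}
We have $\vopt k=\sqrt k$ for $k\le\mu$.
Let $c_j:=\sqrt j-\sqrt{j-1}$ for $j\le\mu$, let $c_{\mu+1}:=0$, and let $p_k:=c_k-c_{k+1}\ge0$.
Every $I\subseteq R_i$ satisfies
\[
 \sum_{k=1}^\mu p_kw_k(I)\le\frac{c_1+\dots+c_i}{\sqrt i}=1,
\]
whereas $\sum_kp_k\vopt k=\sum_jc_j^2$.
Taking expectations gives $\rho\ge\sum_jc_j^2$.
Finally, $c_j^2\ge1/(4j)$.
\end{proof}

For $\mu=2$, the instance consists of the matchings of a path with three edges, and we recover the bound $4-2\sqrt2$ of~\cite{MSS}.

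\section{Conclusion}

We have lowered the randomized competitive ratio of general incremental maximization to $1.61$.
For extendible systems, we have shown that randomization reduces the best robustness ratio from $\sqrt\mu$ to $(\frac14+o(1))\ln\mu$, and to at most $\frac54$ for matchings.

The exact randomized ratios for accountable objectives and for matchings remain open.
For the former, our algorithm chooses each set independently of the others, and it always reserves the full length of a phase even if the chosen set is smaller.
Both leave room for improvement.
For the latter, the main question is whether the lower bound of $4-2\sqrt2$ can be attained for all cardinalities simultaneously.
It would also be interesting to know whether the term $\frac14\ln\ln\mu$ in Theorem~\ref{thm:extendible} is necessary.

\begin{thebibliography}{99}

\bibitem{ALW}
A.~Archer, A.~Levin, and D.~P. Williamson.
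A faster, better approximation algorithm for the minimum latency problem.
\emph{SIAM J. Comput.}, 37(5):1472--1498, 2008.

\bibitem{BDG}
A.~Bernstein, Y.~Disser, and M.~Gro\ss.
General bounds for incremental maximization.
In \emph{Proc. ICALP}, pages 43:1--43:14, 2017.
Journal version with S.~Himburg in \emph{Math. Program.}, 191:953--979, 2022.

\bibitem{BBBCDL}
M.~Bienkowski, J.~Blikstad, J.~Byrka, M.~Costa, Y.~Disser, and A.~Lutz.
Incremental submodular maximization: Better than greedy.
arXiv:2606.28558, 2026.

\bibitem{DKSW}
Y.~Disser, M.~Klimm, K.~Schewior, and D.~Weckbecker.
Incremental maximization via continuization.
In \emph{Proc. ICALP}, 2023. arXiv:2305.01310.

\bibitem{DW}
Y.~Disser and D.~Weckbecker.
Incremental maximization for a broad class of objectives.
In \emph{Proc. ESA}, article 92, 2025.

\bibitem{FKM}
R.~Fujita, Y.~Kobayashi, and K.~Makino.
Robust matchings and matroid intersections.
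\emph{SIAM J. Discrete Math.}, 27(3):1234--1256, 2013.

\bibitem{GK}
M.~X. Goemans and J.~Kleinberg.
An improved approximation ratio for the minimum latency problem.
\emph{Math. Program.}, 82:111--124, 1998.

\bibitem{HR}
R.~Hassin and S.~Rubinstein.
Robust matchings.
\emph{SIAM J. Discrete Math.}, 15(4):530--537, 2002.

\bibitem{KM}
N.~Kakimura and K.~Makino.
Robust independence systems.
\emph{SIAM J. Discrete Math.}, 27(3):1257--1273, 2013.

\bibitem{KRT}
M.-Y. Kao, J.~H. Reif, and S.~R. Tate.
Searching in an unknown environment: An optimal randomized algorithm for the cow-path problem.
\emph{Inform. and Comput.}, 131(1):63--79, 1996.

\bibitem{KT}
Y.~Kobayashi and K.~Takazawa.
Randomized strategies for cardinality robustness in the knapsack problem.
\emph{Theoret. Comput. Sci.}, 699:53--62, 2017.

\bibitem{MSS}
J.~Matuschke, M.~Skutella, and J.~A. Soto.
Robust randomized matchings.
\emph{Math. Oper. Res.}, 43(2):675--692, 2018.

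\bibitem{Mestre}
J.~Mestre.
Greedy in approximation algorithms.
In \emph{Proc. ESA}, pages 528--539, 2006.

\end{thebibliography}

\end{document}
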